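# Thermodynamic bounds on the scaling laws of polymer collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponents that describe the collapse of a homopolymer have so far come from fits and from phenomenological theories, which disagree. Here we derive inequalities for them directly from the microscopic dynamics. For local Monte Carlo dynamics started from a coil with Flory exponent $\nu$, the collapse time grows at least as $N^{2\nu}$, and the mass of the pearls grows at most as $t^{1/(2\nu)}$. Thus the linear cluster growth reported in $d=3$ and $d=2$ cannot be asymptotic. If the release of free energy decays with an exponent $\theta$, the growth exponent obeys the stronger relation $2\nu\alpha_c+\theta\le1$. For the two-time density product that underlies the existing aging bounds, we prove $\nu d-1\le\lambda_\rho\le d/(2\alpha_c)-1$, with equality on the left for a necklace of pearls that are local along the chain.

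## I. Introduction

Inequalities between exponents have long guided the theory of phase transitions, since they tell us which numerical estimates can survive in the limit of large systems. Such guidance is largely missing for the kinetics of the coil-globule transition. A polymer quenched into a poor solvent first forms small clusters of monomers, or pearls, which then coarsen into a single globule [1–3]. This process is commonly described by three scaling laws,

$$
\tau_c\sim N^z,\qquad C_s(t)\sim t^{\alpha_c},\qquad C(t,t_w)\sim\left[\frac{C_s(t)}{C_s(t_w)}\right]^{-\lambda_c}. \tag{1}
$$

Here $\tau_c$ is the collapse time of a chain of $N$ monomers, $C_s$ is the mean number of monomers in a cluster, and $C(t,t_w)$ is an autocorrelation function with waiting time $t_w$.

Majumder, Christiansen and Janke [4] reviewed these laws for an off-lattice model (OLM) and a lattice model (LM) in $d=3$, and added first results in $d=2$. They found no agreement on $z$ in the literature. Their own growth exponent was $\alpha_c\approx1$ for the OLM in both dimensions, but $0.62$ for the LM.

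In this paper we derive bounds for the same two models. The idea is that a quench releases only a finite free energy per monomer, while collapse requires transport over distances fixed by the size of the initial coil. Table I lists the consequences. They rest on the equilibrium scaling of the coil. For the OLM, the bound on $\alpha_c$ also requires that the clusters hold a finite fraction of the chain and are more compact than the coil.

**Table I.** Bounds for Monte Carlo dynamics, compared with the estimates of Ref. [4].

| Exponent | Bound derived here | Estimates |
|---|---|---|
| $z$, $d=3$ | $\ge1.175$ | LM: $1.61(5)$; OLM: $1.79(6)$, $1.20(9)$ or $1$, depending on the fit |
| $z$, $d=2$ | $\ge3/2$ | none |
| $\alpha_c$, $d=3$ | $<0.851$ | LM: $0.62(5)$; OLM: $0.98(4)$ |
| $\alpha_c$, $d=2$ | $<2/3$ | OLM: $\approx1$ |

Section II summarizes earlier work. Section III contains the derivations for relaxation, coarsening and aging. Section IV treats $d=2$ and other kinds of dynamics, and Section V concludes.

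## II. Overview of previous studies

### A. Earlier results on the collapse time

Theories of $\tau_c$ start from an assumed morphology, such as a sausage [1], a necklace [2,3], or a string of stretched segments [5]. Without hydrodynamics, Klushin's tension-driven necklace gives $z\approx1.6$ [2]. Simulations without hydrodynamics mostly give values between $1.35$ and $2$ [4]. The long-chain OLM data, however, also admit $z=1$, which led the authors of Ref. [4] to ask how much hydrodynamics matters. Recent simulations with explicit solvent give $z$ between $0.85$ and $1.10$ [6].

### B. Earlier results on cluster growth

Early simulations found $\alpha_c=1/2$ [7] and $2/3$ [8]. The linear growth later seen in the OLM was attributed to the Lifshitz–Slyozov mechanism [9,10], whereas the LM grows more slowly [11]. More recently, molecular dynamics (MD) with a Nosé–Hoover thermostat gave $\alpha_c=1.67(3)$ [12]. We know of no bound on $z$ or $\alpha_c$ that has been derived from the microscopic dynamics.

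### C. Earlier results on aging

Majumder and Janke [13] proposed

$$
\nu d-1\le\lambda_c\le2(\nu d-1). \tag{2}
$$

Their argument replaces $C(t,t_w)$ by the product of the densities that the monomers of a cluster have at times $t$ and $t_w$. The two limits follow from taking these monomers to be either collapsed or still coiled at time $t$. The measured values are $\lambda_c\approx1.25$ in $d=3$ and $\lambda_c\approx1$ in $d=2$ [4].

### D. Earlier results on dissipation and transport

That dissipation limits transport is well known for Langevin dynamics [14] and for jump processes [15–17]. Dieball and Godec [18] used such an inequality to bound entropy production from the change of a structure factor or a radius of gyration. Related displacement bounds for reversible Markov chains are due to Carne and Varopoulos [19]. Kohn and Otto [20] introduced the use of dissipation to limit coarsening, for Cahn–Hilliard equations.

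Section III B is a version of these ideas for Metropolis dynamics, and we claim no novelty for its method. The new step is to combine it with the fractal geometry of the coil, which turns it into inequalities for the exponents.

## III. Bounds for Monte Carlo dynamics

### A. Models and methods

The OLM is a bead-spring chain. Its FENE bonds have lengths between $0.4$ and $1$, and nonbonded beads interact through a truncated and shifted Lennard-Jones potential. The LM is a self-avoiding lattice chain with bond lengths $1$, $\sqrt2$ or $\sqrt3$ and energy $-J$ per nonbonded nearest-neighbor contact [4]. We identify conformations $x=(\mathbf r_1,\dots,\mathbf r_N)$ that differ by a translation, and use the following properties.

1. No bond is longer than a constant $b$.
2. In one step, a uniformly chosen monomer is displaced by at most a constant $a$. The transition kernel $P$ obeys detailed balance with respect to the Gibbs distribution $\pi$ at the quench temperature $T_q$.
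3. Every conformation has radius of gyration $R_g\ge a$.

The last property follows from the minimal bond length in the OLM, and from self-avoidance in the LM once $N$ is large. Ergodicity is not needed.

Time is measured in sweeps of $N$ steps, and we observe the chain after even numbers of steps. Let $X_t$ be the conformation at time $t$ and $\mu_t$ its distribution. The excess free energy per monomer, in units of $k_BT_q$, is

$$
h(t)=\frac1N H(\mu_t|\pi),\qquad H(\mu|\pi)=\int\ln\frac{d\mu}{d\pi}\,d\mu\ge0. \tag{3}
$$

Throughout, $c$ denotes positive constants that do not depend on $N$ or $t$ and may change from line to line. A power law is understood to hold, up to such constants, from a fixed time to a time that diverges with $N$.

The chain starts from equilibrium at a high temperature $T_h$. With $k_B=1$,

$$
Nh(0)\le H(\mu_0|\pi)+H(\pi|\mu_0)=\left(\frac1{T_q}-\frac1{T_h}\right)\left(\langle E\rangle_{T_h}-\langle E\rangle_{T_q}\right). \tag{4}
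$$

For the LM, $-dJN\le E\le0$. For the OLM, $E\ge-cN$ by the stability of the Lennard-Jones potential [21]. Moreover, $\langle E\rangle_{T_h}\le cN$ by the Gibbs variational principle. As a trial distribution, take the bonds independent and uniform in a small ball around a fixed vector of length $0.7$. Both its energy and its entropy loss relative to uniformly distributed bonds are at most $cN$. Hence in both models $h(0)\le h_0$, with $h_0$ independent of $N$.

Our static input is the standard scaling of a coil. Let $R(t)^2=\langle R_g^2\rangle_t$. Let $M(r)$ be the mean number of monomers within distance $r$ of a randomly chosen monomer at $t=0$, that monomer included. We assume that, with $A$ independent of $N$ and $1/d<\nu<1$,

$$
R(0)^2\ge N^{2\nu}/A,\qquad M(r)\le A\,r^{1/\nu}\quad(r\ge1). \tag{5}
$$

We take this from equilibrium polymer theory, with $\nu=0.587597$ in $d=3$ [22] and $\nu=3/4$ in $d=2$ [23].

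### B. Transport during the collapse

We measure the distance between conformations $x$ and $y=(\mathbf r'_1,\dots,\mathbf r'_N)$ by

$$
\delta(x,y)=\min_{\mathbf v}\frac1N\sum_i|\mathbf r_i-\mathbf r'_i-\mathbf v|. \tag{6}
$$

Let $f_k$ be the density of the distribution after $k$ steps with respect to $\pi$, and $H_k$ its relative entropy. By detailed balance, the measure $\Pi(dx,dy)=\pi(dx)P(x,dy)$ is symmetric. Consider the two probability densities $p=f_k(x)$ and $q=f_{k+1}(y)$ with respect to $\Pi$. Under $p$, the pair $(x,y)$ describes step $k+1$. Under $q$, the pair $(y,x)$ describes step $k+2$. Using $\ln u\le2(\sqrt u-1)$, we get

$$
H_k-H_{k+1}=\int p\ln\frac pq\,d\Pi\ \ge\int(\sqrt p-\sqrt q)^2\,d\Pi. \tag{7}
$$

In particular, $h(t)$ never increases.

For a bounded observable $g$, let $g_k$ be its mean after $k$ steps, and $\gamma_k$ its root-mean-square change in the next step. Then

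$$
g_{k+2}-g_k=\int[g(y)-g(x)]\,(p-q)\,d\Pi .
$$

Writing $p-q=(\sqrt p-\sqrt q)(\sqrt p+\sqrt q)$ and applying the Cauchy–Schwarz inequality gives

$$
|g_{k+2}-g_k|\le(\gamma_k+\gamma_{k+1})\sqrt{H_k-H_{k+1}}. \tag{8}
$$

Suppose now that $|g(x)-g(y)|\le\delta(x,y)$, so that $\gamma_k\le a/N$. Between times $s$ and $t$ there are $N(t-s)/2$ pairs of steps. Summing (8) over them and using Cauchy–Schwarz again, we obtain

$$
W(s,t):=\sup_g\big|\langle g\rangle_t-\langle g\rangle_s\big|\le a\sqrt{2(t-s)\,[h(s)-h(t)]}, \tag{9}
$$

where the supremum runs over all such $g$. The space of conformations is compact. By the Kantorovich–Rubinstein theorem [24], there is therefore a joint distribution of $x\sim\mu_s$ and $y\sim\mu_t$ with $\langle\delta(x,y)\rangle=W(s,t)$. We call it the optimal coupling.

Free energy released early cannot drive transport later. To use this, put $t_0=0$, $t_j=2^j$ for $j\ge1$, and $\eta_j=h(t_{j-1})-h(t_j)$. Applying (9) to each interval gives

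$$
W(0,t)\le w_m:=a\sum_{j=1}^m\sqrt{2^{j+1}\eta_j}\qquad(t\le t_m). \tag{10}
$$

The sequence $2^{-m/2}w_m$ is the convolution of $a\sqrt{2\eta_j}$ with the sequence $2^{-j/2}$, $j\ge0$. Since $\sum_j\eta_j\le h_0$, Young's inequality gives

$$
\sum_{m\ge1}2^{-m}w_m^2\le\frac{2a^2h_0}{(1-2^{-1/2})^2}\le24\,a^2h_0. \tag{11}
$$

If the release of free energy decays with an exponent $0\le\theta<1$, then summing a geometric series gives

$$
\eta_j\le c\,t_j^{-\theta}\ \ (j\le m)\quad\Longrightarrow\quad w_m\le c\,t_m^{(1-\theta)/2}. \tag{12}
$$

The case $\theta=0$ always holds.

For aging we also need the displacement along actual trajectories, $D(s,t)=\langle\delta(X_s,X_t)\rangle$. Place the first monomer of $X_s$ at the origin and round all coordinates to integers. The result $\omega$ obeys $\delta(X_s,\omega)\le\sqrt d/2$. It takes at most $(2b+3)^{dN}$ values, whose probabilities we call $p_\omega$. The relative entropies of the distributions conditioned on $\omega$ have the average

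$$
Nh(s)-\sum_\omega p_\omega\ln p_\omega\le N\,[h_0+d\ln(2b+3)].
$$

Apply (9) to the dynamics restarted from each conditioned distribution, with $g=\delta(\cdot,\omega)$. Averaging over $\omega$, and using the concavity of the square root and the triangle inequality, we find

$$
D(s,t)\le\sqrt d+a\sqrt{2(t-s)\,[h_0+d\ln(2b+3)]}. \tag{13}
$$

### C. Relaxation of the chain size

Moving monomer $i$ by $\mathbf u$ changes $R_g^2$ by

$$
\frac2N(\mathbf r_i-\mathbf r_{\rm cm})\cdot\mathbf u+\frac{N-1}{N^2}|\mathbf u|^2 .
$$

Let $R_k$ be the value of $R$ after $k$ steps. Because $i$ is chosen uniformly, the observable $g=R_g^2$ has $\gamma_k\le(2aR_k+a^2)/N$. One step changes $R_g$ by at most $a$, so $R_{k+1}\le R_{k+2}+a$. Together with property 3, this gives

$$
\gamma_k+\gamma_{k+1}\le\frac{4a}{N}(R_k+R_{k+2}).
$$

Dividing (8) by $R_k+R_{k+2}$ and summing as before, we get

$$
|R(t)-R(s)|\le a\sqrt{8(t-s)\,[h(s)-h(t)]}. \tag{14}
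$$

As in Ref. [4], we take for $\tau_c$ the time at which $R^2$ has completed half of its total decay. Any collapse has $R(\infty)^2\le R(0)^2/2$, and so $R(\tau_c)\le(\sqrt3/2)R(0)$. Equations (14) and (5) then give our first result,

$$
\tau_c\ge\frac{R(0)^2}{450\,a^2h_0},\qquad\text{and hence}\qquad z\ge2\nu. \tag{15}
$$

No assumption about the intermediate morphology has been made. In $d=3$ this reads $z\ge1.175$, so the fit $z=1$ for the OLM cannot persist for long chains.

Equation (14) also gives $|R(t)-R(0)|\le2w_m$ for $t\le t_m$. If the decay in (12) holds through the interval containing $\tau_c$, the bound improves to

$$
z\,(1-\theta)\ge2\nu. \tag{16}
$$

### D. Coarsening during collapse

#### 1. Cluster mass and transport

Let the clusters at time $t$ be disjoint sets $K$ of monomers, identified by any rule, and let $n_c$ be their number. Write

$$
L_K(x)=|K|^{-2}\sum_{i,j\in K}|\mathbf r_i-\mathbf r_j|
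$$

for the size of the set $K$ in a conformation $x$. This conformation may belong to a different time and may be correlated with the clusters in any way. We define

$$
\varphi=\frac{\langle\sum_K|K|\rangle}{N},\qquad C_s=\frac{\varphi N}{\langle n_c\rangle},\qquad \ell[x]=\frac{\langle\sum_K|K|\,L_K(x)\rangle}{\varphi N}. \tag{17}
$$

Thus $\varphi$ is the fraction of monomers in clusters, and $C_s$ is the mean of the cluster-size distribution pooled over runs. The linear size of the clusters is $\ell(t)=\ell[X_t]$.

We need two geometric facts. First, let $\mathbf u_i=\mathbf r_i-\mathbf r'_i-\mathbf v$, with $\mathbf v$ optimal in (6). The distance between monomers $i$ and $j$ differs in $x$ and $y$ by at most $|\mathbf u_i|+|\mathbf u_j|$. Summing over the pairs in each cluster gives

$$
\big|\ell[x]-\ell[y]\big|\le2\langle\delta(x,y)\rangle/\varphi. \tag{18}
$$

Second, many monomers cannot have been close together in the coil. Let $x\sim\mu_0$. Clusters with $|K|<C_s/2$ hold on average at most $\langle n_c\rangle C_s/2=\varphi N/2$ monomers, so the other clusters hold at least $\varphi N/2$. We keep only the latter, and in them only the pairs that are more than $r$ apart in $x$. The mean number of ordered pairs within distance $r$ is $NM(r)$. Therefore

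$$
\varphi N\,\ell[x]\ge r\left[\frac{\varphi N}{2}-\frac{2}{C_s}NM(r)\right].
$$

For $\varphi C_s\ge8A$ we choose $r=(\varphi C_s/8A)^\nu\ge1$, and (5) yields

$$
\ell[x]\ge\tfrac14\,(\varphi C_s/8A)^\nu. \tag{19}
$$

Now take $(x,y)$ from the optimal coupling of $\mu_0$ and $\mu_t$, with the clusters identified in $y$. Combining (18) and (19), we obtain for all $N$ and $t$

$$
\left(\frac{\varphi C_s}{8A}\right)^{\nu}\le1+4\,\ell(t)+\frac{8\,W(0,t)}{\varphi}. \tag{20}
$$

The term $1$ covers the case $\varphi C_s<8A$.

We speak of pearls when

$$
\varphi\ge\varphi_0>0,\qquad \ell(t)\le c\,C_s^{1/d_f}\quad\text{for some } d_f>1/\nu. \tag{21}
$$

The second condition is weaker than the relation $C_s\sim\ell^d$ assumed in Ref. [4]. Some such condition is needed, because a thin tube following the initial coil could count as one cluster without any transport. Under (21), either $C_s$ is bounded by a constant or $4\ell$ is less than half the left side of (20). In both cases,

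$$
C_s(t)^\nu\le c\,[1+W(0,t)]. \tag{22}
$$

#### 2. The lattice estimator

For the LM, Ref. [4] sets $C_s=\xi^d$. Here $\xi$ is the distance at which the probability of finding another site occupied, seen from a monomer, first falls to a threshold $\chi$. For this estimator, (22) holds without condition (21).

To see this, let $V\ge c\,\xi^d$ be the number of sites at distance less than $\xi$ from a given site. At time $t$, a monomer has on average at least $\chi V$ monomers on those sites, and never more than $V$. In the optimal coupling, the mean fraction of monomers with $|\mathbf u_i|>u$ is at most $W/u$, where $W=W(0,t)$. Every close pair not involving such a monomer is within distance $\xi+2u$ in $x$. Hence

$$
\chi V\le A(\xi+2u)^{1/\nu}+2VW/u .
$$

Choosing $u=4(1+W)/\chi$ gives $\xi^{\nu d}\le c\,(\xi+1+W)$. Since $\nu d>1$, Eq. (22) follows.

#### 3. Cluster growth

Inserting (9) into (22) gives $C_s(t)\le c\,t^{1/(2\nu)}$ for $t\ge1$. Inserting (10) and (11) gives the stronger statement

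$$
\sum_m C_s(t_m)^{2\nu}/t_m\le c ,
$$

where the sum runs over the times at which (22) holds. The constant does not depend on $N$, so even the marginal power law is excluded. We arrive at our main result,

$$
\alpha_c<\frac1{2\nu}. \tag{23}
$$

In $d=3$ this is $\alpha_c<0.851$. The LM value $0.62(5)$ obeys it, while the OLM value $0.98(4)$ does not. By (20), clusters holding a finite fraction of the chain could keep growing linearly only if $\ell\ge c\,C_s^\nu$, that is, if they were as open as the coil.

With (12) in place of (11), we obtain the exponent inequality

$$
2\nu\alpha_c+\theta\le1. \tag{24}
$$

If the conformational entropy does not increase during coarsening, $\eta_j$ is at most the decrease of energy per monomer divided by $T_q$. The decay exponent of that measurable quantity can then be used for $\theta$.

Equation (24) becomes more restrictive under one further physical assumption, which we do not prove. Suppose that $\eta_j\le c\,C_s(t_j)^{-\kappa}$ with $\kappa=\min(1/d,\,1-\nu)$. This is expected for locally equilibrated pearls, whose surfaces and taut bridges store free energies of order $C_s^{-1/d}$ and $C_s^{\nu-1}$ per monomer. Then $\theta=\kappa\alpha_c$, which is less than $1$ by (23), and

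$$
\alpha_c\le\frac1{2\nu+\kappa}. \tag{25}
$$

In $d=3$ this gives $\alpha_c\le0.663$, slightly above the LM value.

### E. Aging and related scaling

We now give a precise form to the density product behind Eq. (2). Take the clusters present at time $t$, and let $\ell(t,s)=\ell[X_s]$ be the size of the same sets of monomers at an earlier time $s$ of the same trajectory. The product of their densities at $t$ and $t_w$ is

$$
Q(t,t_w)=\frac{C_s(t)}{\ell(t)^d}\,\frac{C_s(t)}{\ell(t,t_w)^d}. \tag{26}
$$

We define $\lambda_\rho$ by $Q\sim C_s(t)^{-\lambda_\rho}$ at fixed $t_w$. As in Ref. [13], we consider compact pearls, with $\varphi\ge\varphi_0$ and $C_s\sim\ell(t)^d$. The first factor in (26) is then of order one.

Equations (18), (19) and (13) give

$$
\ell(t,t_w)\ge\ell(t,0)-2D(0,t_w)/\varphi\ge c_1C_s^\nu-c_2(1+\sqrt{t_w}).
$$

In the other direction,

$$
\ell(t,t_w)\le\ell(t)+2D(t_w,t)/\varphi\le c\sqrt t ,
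$$

because $\ell(t)\le c\,t^{1/(2\nu d)}$ by (22). Once $C_s^\nu$ exceeds a large enough multiple of $1+\sqrt{t_w}$, it follows that

$$
c_3\,C_s\,t^{-d/2}\le Q(t,t_w)\le c_4\,C_s^{1-\nu d}. \tag{27}
$$

Therefore

$$
\nu d-1\le\lambda_\rho\le\frac{d}{2\alpha_c}-1. \tag{28}
$$

The lower limit is that of Eq. (2), now derived. The upper limit is new, and is stronger than that of Eq. (2) whenever $\alpha_c>d/(4\nu d-2)$, which is $0.594$ in $d=3$. For $\alpha_c=0.62$ it equals $1.42$, compared with $1.53$.

For a genuine necklace the window closes. Let $n_K$ be the largest distance along the chain between two monomers of $K$. Let $\Delta_i(n)$ be the initial diameter of the part of the chain within $n$ bonds of monomer $i$. Suppose that

$$
\frac1N\Big\langle\sum_K|K|\,n_K^2\Big\rangle\le B\,C_s^2,\qquad\langle\Delta_i(n)^2\rangle\le A\,n^{2\nu}\quad(n\ge1). \tag{29}
$$

The first condition says that pearls are local along the chain. The second is again static coil scaling.

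Put a monomer of $K$ in class $0$ if $n_K\le C_s$, and in class $j\ge1$ if $2^{j-1}C_s<n_K\le2^jC_s$. By (29), the mean fraction of monomers in class $j\ge1$ is $p_j\le4^{1-j}B$, and trivially $p_0\le1$. For a monomer $i\in K$ of class $j$, we have $L_K(X_0)\le\Delta_i(2^jC_s)$. The Cauchy–Schwarz inequality then gives

$$
\varphi\,\ell(t,0)\le\sum_{j\ge0}\sqrt{Ap_j}\,(2^jC_s)^\nu\le c\,C_s^\nu ,
$$

where the series converges because $\nu<1$. By (18) and (13), the same bound holds for $\ell(t,t_w)$ in the range of validity of (27). It matches the lower bound found above, so that

$$
\lambda_\rho=\nu d-1. \tag{30}
$$

We stress that simulations do not measure $Q$. They measure the autocorrelation of a label that marks whether a monomer is inside a cluster. The identification $\lambda_c=\lambda_\rho$ is an assumption of Ref. [13], and we have not proved it. In fact, (30) shows that if $\lambda_c\approx1.25$ is asymptotic and the pearls are compact and local, this identification must fail.

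## IV. Results for $d=2$ and for other dynamics

### A. Two dimensions

Nothing above is specific to $d=3$. With $\nu=3/4$, Eqs. (15) and (23) become

$$
z\ge\tfrac32,\qquad\alpha_c<\tfrac23. \tag{31}
$$

The linear growth seen for $N=512$ in Ref. [4] was presented there as preliminary. It exceeds this bound by a wide margin and must be a transient. Under the assumption leading to (25), the bound tightens to $\alpha_c\le4/7=1/(1+\nu)$, which is exactly the exponent of a necklace driven by constant tension. For aging, (28) reads $1/2\le\lambda_\rho\le1/\alpha_c-1$, and a necklace obeying (29) has $\lambda_\rho=1/2$.

### B. Langevin and molecular dynamics

Consider overdamped Langevin dynamics without hydrodynamics, with monomer diffusion constant $D_0$. The inequality of Ref. [14] provides a coupling of $\mu_s$ and $\mu_t$, in the center-of-mass frame, with

$$
\Big\langle\sum_i|\mathbf r_i-\mathbf r'_i|^2\Big\rangle\le D_0\,(t-s)\,N\,[h(s)-h(t)].
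$$

This implies (9) and (14) with $a^2$ replaced by $D_0$. All the exponent bounds of Section III therefore carry over.

In MD, with or without solvent, suppose only that the mean squared speed of the monomers stays below a constant $v^2$. Then $W(s,t)\le D(s,t)\le v(t-s)$ and $|R(t)-R(s)|\le v(t-s)$. Equations (20) and (22) are purely geometric and still apply. For pearls we thus obtain

$$
z\ge\nu,\qquad\alpha_c\le1/\nu. \tag{32}
$$

In $d=3$ the latter bound is $1.702$. The value $1.67(3)$ of Ref. [12] lies at this ballistic limit within about one error bar. By (23), it cannot be the asymptotic exponent of any of the diffusive dynamics considered here.

## V. Conclusion and outlook

We have shown that the finite free energy of a quench, combined with the geometry of the initial coil, restricts the scaling laws of polymer collapse. For local diffusive dynamics, $z\ge2\nu$ whatever the intermediate structures are, and pearls grow with $\alpha_c<1/(2\nu)$. This excludes asymptotic linear growth in both two and three dimensions. It also answers part of the question about hydrodynamics raised in Ref. [4]. If the values $z\approx1$ found with explicit solvent are asymptotic, local Monte Carlo dynamics cannot reproduce them.

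Our constants are crude. The bounds do not imply that any simulation data are wrong, only that some fitted exponents are effective ones, and they do not locate the crossover. We have also not determined the true values of $z$ and $\alpha_c$. The tension-driven values $z=1+\nu$ and $\alpha_c=1/(1+\nu)$ satisfy all our inequalities. Improving (15) and (23) by the present method requires knowing how fast the free energy relaxes, which makes a measurement of $\theta$ a natural next step. For aging, measuring $Q$ alongside $C(t,t_w)$ would test (30) and show whether the two quantities share an exponent.
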